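\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cspan}{\overline{\operatorname{span}}}

\begin{document}

\title[Characterizations of strong shift equivalence]{A short proof of the
Carlsen--Dor-On--Eilers characterizations of strong shift equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlsen, Dor-On and Eilers showed that strong shift equivalence of finite
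essential matrices coincides with compatible, representable and strong Morita
shift equivalence, and with equivariant diagonal-preserving stable isomorphism
of graph C*-algebras. We give a short proof of the whole theorem. Letting edges
act on infinite paths takes care of the combinatorial identities, and one norm
estimate replaces groupoid reconstruction. We use only Williams' theorem and
textbook facts about graph algebras.
\end{abstract}

\maketitle

\section{Introduction}

The C*-algebra of a directed graph remembers a good deal about the subshift of
finite type that the graph defines. How much it remembers depends on the extra
structure one keeps, and the benchmark is Williams' description \cite{Wil73} of
conjugacy by matrix factorizations.

\begin{Def}[\cite{Wil73}]
Square matrices $A$ and $B$ over $\bN$ are \emph{shift equivalent} with lag
$m\geq 1$ if
\[
A^m=RS,\qquad B^m=SR,\qquad AR=RB,\qquad BS=SA
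\]
for some matrices $R,S$ over $\bN$. They are \emph{strong shift equivalent} if a
finite chain of shift equivalences with lag $1$ joins them.
\end{Def}

Kim and Roush \cite{KR99} showed that the two relations differ, even for
primitive matrices. On the operator algebraic side, Cuntz and Krieger
\cite{CK80,Cun81} showed, under mild hypotheses, that strong shift equivalence
yields a stable isomorphism which respects gauge actions and diagonals. Carlsen
and Rout \cite{CR17} removed the hypotheses and proved the converse. Carlsen,
Dor-On and Eilers then found three ways of strengthening shift equivalence, all of
which lead back to strong shift equivalence. The last of them was motivated by a
question of Muhly, Pask and Tomforde \cite{MPT08}. The definitions are recalled in
Sections \ref{s:cse}--\ref{s:final}. A matrix is \emph{essential} if none of its
rows or columns is zero.

\begin{Thm}[{\cite[Theorem 1.3]{CDE24}}]\label{t:main}
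For finite essential square matrices $A$ and $B$ over $\bN$, the following
conditions are equivalent.
\begin{enumerate}
\item $A$ and $B$ are strong shift equivalent.
\item $A$ and $B$ are compatibly shift equivalent.
\item $A$ and $B$ are representable shift equivalent.
\item $X(A)_\infty$ and $X(B)_\infty$ are strong Morita shift equivalent.
\item There is a gauge-equivariant, diagonal-preserving isomorphism between
$C^*(G_A)\otimes\bK$ and $C^*(G_B)\otimes\bK$.
\end{enumerate}
\end{Thm}

The proof in \cite{CDE24} begins with a computation showing that (2) is
transitive. It makes representations faithful with Szyma\'nski's uniqueness
theorem \cite{Szy02}, and passes from (4) to (5) through a crossed product of a
linking algebra \cite{AEE98} and the groupoid rigidity results of \cite{CRST21}.
It returns to (1) by quoting \cite{CR17}, which in turn rests on the extended Weyl
groupoid of \cite{BCW17}.

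Later work has added to the list. Bilich, Dor-On and Ruiz \cite{BDR24} proved that
aligned and balanced shift equivalence agree with (2), and they use Theorem
\ref{t:main} to reach (1). Li and Ery\"uzl\"u Paulovicks \cite{LE26} extended the
comparison with (2) to C*-correspondences. Bilich and Dor-On \cite{BD26} showed
that (1) is equivalent to graded Morita equivalence of Leavitt path algebras.
Their argument is algebraic and needs no diagonal, whereas the diagonal cannot be
dropped from (5), by \cite{KR99} and \cite{BK00}. We know of no other proof of the
whole of Theorem \ref{t:main}.

Our proof uses none of the results in the last two paragraphs. It rests on two
observations. First, a chain of lag $1$ equivalences makes all of its edges act on
infinite paths, and a finite path is determined by its action. Compatibility then
follows from associativity of composition. Second, a homogeneous element of a graph
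algebra lies within distance less than $1$ of a polynomial of the same degree. So
wherever its corners have norm $1$, it can alter only a bounded initial segment of
a path (Lemma \ref{l:link}). This estimate produces a sliding block code directly
from (4), and also from (5).

Several ingredients are borrowed. Representing a shift equivalence on infinite
paths, and replacing tensor products by operator products, are ideas from
\cite[Propositions 5.3 and 6.2]{CDE24}. That paper also remarks, without proof,
that (2) gives a conjugacy directly. Moving an edge through a path is the basic
operation in Nasu's textile systems \cite{Nas95}. The block code in Proposition
\ref{p:51} is the one in \cite[Theorem 5.1]{CR17}; what changes is the proof of its
properties. The argument for $(1)\Rightarrow(5)$ is a known one, see
\cite{Bat02,Mat16a,Mat16b,BG22}, and is included for completeness.

There are seven sections. Section \ref{s:prelim} fixes notation and states the
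results we quote. Section \ref{s:tails} contains a criterion for conjugacy and the
norm estimate. Sections \ref{s:cse}, \ref{s:rse} and \ref{s:smse} prove
$(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(1)$. Section
\ref{s:final} proves $(1)\Leftrightarrow(5)$ and concludes.

\section{Preliminaries}\label{s:prelim}

This section collects everything that we take from the literature. Throughout,
$\bN=\{0,1,2,\dots\}$, and $A$ and $B$ are finite essential square matrices over
$\bN$, indexed by $V$ and $W$.

For a matrix $F$ over $\bN$, let $E_F$ be a set of edges, $F_{vw}$ of which have
source $s(e)=v$ and range $r(e)=w$. We write $E_F\times E_{F'}$ for the set of
paths $ee'$ with $r(e)=s(e')$, and similarly for longer products such as $E_F^n$.
A \emph{path isomorphism} is a bijection between two such sets which preserves
sources and ranges. One exists exactly when the corresponding matrix products are
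equal.

Let $F$ be finite, square and essential, with graph $G_F$. Denote by $X_F^+$ the
compact space of infinite paths $x_1x_2\cdots$, and by $\sigma$ the shift on it.
Since $F$ is essential, $\sigma$ is onto and every vertex is the source of an
infinite path. The two-sided edge shift $X_F$ is the inverse limit of $X_F^+$ under
$\sigma$.

\begin{Thm}[Williams \cite{Wil73}; see {\cite[Theorem 7.2.7]{LM95}}]\label{t:wil}
If $X_A$ and $X_B$ are conjugate, then $A$ and $B$ are strong shift equivalent.
\end{Thm}

\begin{Rmk}\label{r:chain}
A chain $A=A_0,\dots,A_m=B$ with $A_{i-1}=R_iS_i$ and $A_i=S_iR_i$ may be assumed
to consist of finite essential matrices. This holds even if arbitrary index sets
and cardinal entries are allowed, as in \cite{CDE24}. Indeed, delete from each
$A_i$ the vertices that lie on no bi-infinite path. In the bipartite graph with
edges $E_{R_i}\sqcup E_{S_i}$, the surviving vertices are again those on
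bi-infinite paths, so a path between survivors meets only survivors. Hence both
factorizations persist. Every remaining edge of $R_i$ or $S_i$ occurs in a path of
$E_{R_i}\times E_{S_i}\cong E_{A_{i-1}}$, so finiteness passes from $A_{i-1}$ to
$A_i$.
\end{Rmk}

A \emph{Cuntz--Krieger family} for $F$ consists of pairwise orthogonal projections
$P_v$ and operators $S_e$ with
\[
S_e^*S_e=P_{r(e)},\qquad \sum_{s(e)=v}S_eS_e^*=P_v .
\]
The graph algebra $\cO_F=C^*(G_F)$ is generated by a universal such family, in
which every $P_v$ is nonzero. Its gauge action $\gamma$ fixes each $P_v$ and has
$\gamma_z(S_e)=zS_e$. An element $t$ has \emph{degree $k$} if $\gamma_z(t)=z^kt$
for all $z\in\mathbb T$, and these elements form a subspace $\cO_F^{(k)}$. The
following facts are standard; see \cite[Chapters 1--3]{Rae05}, where the direction
of edges is reversed.

\begin{enumerate}
\item[(a)] $\cO_F$ is the closed span of the elements $S_\mu S_\nu^*$ with
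$r(\mu)=r(\nu)$, and $\cO_F^{(k)}$ is the closed span of those with
$|\mu|-|\nu|=k$. Paths can be lengthened using
$S_\mu S_\nu^*=\sum_{s(e)=r(\mu)}S_{\mu e}S_{\nu e}^*$.
\item[(b)] The \emph{diagonal} $\cD_F=\cspan\{S_\mu S_\mu^*\}$ is $C(X_F^+)$, with
$S_\mu S_\mu^*$ the indicator of the paths beginning with $\mu$.
\item[(c)] Let $\pi$ be the homomorphism induced by a Cuntz--Krieger family with
all $P_v\neq0$. Then $\pi$ is injective on $\cO_F^{(0)}$, and so, by the
C*-identity, isometric on each $\cO_F^{(k)}$. If $\pi$ intertwines $\gamma$ with a
circle action, then $\pi$ is injective (gauge-invariant uniqueness).
\end{enumerate}

Let $\bK$ be the compact operators on $\ell^2(\bN)$, with matrix units
$\theta_{ij}$ and diagonal $c_0$. Degrees in $\cO_F\otimes\bK$ refer to
$\gamma\otimes\id$, and we identify $\cD_F\otimes c_0$ with
$C_0(X_F^+\times\bN)$.

\section{Shift equivalence and tails of paths}\label{s:tails}

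We now prove the two lemmas which lead from operator algebras back to strong shift
equivalence. The first is a standard observation going back to Williams.

\begin{Lemma}\label{l:conj}
Let $f\colon X_A^+\to X_B^+$ and $g\colon X_B^+\to X_A^+$ be continuous. Suppose
that $f\sigma=\sigma f$, and that $gf=\sigma^n$ and $fg=\sigma^n$ for some $n$.
Then $A$ and $B$ are strong shift equivalent.
\end{Lemma}

\begin{proof}
The map $f$ is onto because $\sigma^n$ is. Since
$g\sigma f=\sigma^{n+1}=\sigma gf$, the map $g$ also commutes with $\sigma$. So $f$
and $g$ induce continuous shift-commuting maps between the inverse limits $X_A$ and
$X_B$. Both composites are powers of the two-sided shift, which is invertible.
Hence these maps are conjugacies, and Theorem \ref{t:wil} applies.
\end{proof}

\begin{Def}
Let $t\in\cO_F$ and $\omega,\omega'\in X_F^+$. We say that $t$ \emph{links $\omega$
to $\omega'$} if $\|ptq\|\geq1$ for all projections $p,q\in\cD_F$ with
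$p(\omega')=q(\omega)=1$. We use the same definition for $t\in\cO_F\otimes\bK$,
with points of $X_F^+\times\bN$ and projections in $\cD_F\otimes c_0$.
\end{Def}

Clearly $1$ links $x$ to $x$. The element $S_e$ links $x$ to $ex$ whenever
$r(e)=s(x)$, because $qS_e^*pS_eq\in\cD_F$ takes the value $p(ex)q(x)$ at $x$. If
$t\in\cO_F$ links $x$ to $x'$, then $t\otimes\theta_{ij}$ links $(x,j)$ to
$(x',i)$.

\begin{Lemma}\label{l:link}
Let $t\in\cO_F\otimes\bK$ have degree $k\geq0$. Then for every sufficiently large
$l$, depending only on $t$,
\[
t\text{ links }(x,j)\text{ to }(x',i)\quad\Longrightarrow\quad
\sigma^{l+k}x'=\sigma^lx .
\]
\end{Lemma}

\begin{proof}
By (a), for every large $l$ there is a finite sum $t_0$ of terms
$S_\mu S_\nu^*\otimes K$, with $|\mu|=l+k$, $|\nu|=l$ and $K\in\bK$, such that
$\|t-t_0\|<1$. Suppose that $\sigma^{l+k}x'\neq\sigma^lx$. Then $x'$ and $x$ have
initial segments $\alpha\alpha'$ and $\beta\beta'$, where $|\alpha|=l+k$,
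$|\beta|=l$, and $\alpha',\beta'$ are distinct paths of equal length. For each term
of $t_0$,
\[
S_{\alpha\alpha'}^*S_\mu S_\nu^*S_{\beta\beta'}
=\delta_{\alpha,\mu}\,\delta_{\nu,\beta}\,S_{\alpha'}^*S_{\beta'}=0 .
\]
So $p=S_{\alpha\alpha'}S_{\alpha\alpha'}^*\otimes\theta_{ii}$ and
$q=S_{\beta\beta'}S_{\beta\beta'}^*\otimes\theta_{jj}$ satisfy $pt_0q=0$. Hence
$\|ptq\|<1$, and $t$ does not link $(x,j)$ to $(x',i)$.
\end{proof}

\section{Compatible shift equivalence}\label{s:cse}

Here we let edges act on infinite paths, and deduce $(1)\Rightarrow(2)$. Given a
$V\times W$ matrix $R$ and a $W\times V$ matrix $S$ over $\bN$, we follow
\cite{CDE24} and form the matrices
\[
C=\begin{bmatrix}A&0\\0&B\end{bmatrix},\qquad
D=\begin{bmatrix}0&R\\S&0\end{bmatrix}
\]
indexed by $V\sqcup W$. The four equations of a shift equivalence with lag $m$
amount to the existence of path isomorphisms
\[
\psi\colon E_D^2\to E_C^m,\qquad \phi\colon E_C\times E_D\to E_D\times E_C .
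\]
In the notation of \cite{CDE24}, $\psi$ is the pair $(\psi_A,\psi_B)$ and $\phi$ is
the pair $(\phi_R,\phi_S)$. Let
$\phi^{(m)}\colon E_C^m\times E_D\to E_D\times E_C^m$ move the edge of $D$ from
right to left by $m$ applications of $\phi$.

\begin{Def}[{\cite[Definition 4.1]{CDE24}}]
$A$ and $B$ are \emph{compatibly shift equivalent} if $m\geq1$, $R$, $S$, $\phi$
and $\psi$ can be chosen so that
\begin{equation}\label{e:compat}
\phi^{(m)}\bigl(\psi(d_1d_2)\,d_3\bigr)=d_1\,\psi(d_2d_3)
\qquad\text{for all }d_1d_2d_3\in E_D^3 .
\end{equation}
\end{Def}

Suppose that only $\psi$ is given. Then $D^2=C^m$, so $D$ is essential. Applying
$\psi$ block by block gives a map on paths of even length, and a source-preserving
homeomorphism $X_D^+\to X_C^+=X_A^+\sqcup X_B^+$. We denote both by $\psi$. For
$c\in E_C$ and $d\in E_D$, define partial maps of $X_C^+$ by
\[
\hat c(x)=cx,\qquad \hat d(\psi(z))=\psi(dz).
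\]
Two properties are immediate.
\begin{enumerate}
\item[(P1)] For each edge $e$ of $C$ or $D$, the map $\hat e$ is an injection from
the paths with source $r(e)$ into the paths with source $s(e)$. The images of the
maps $\hat c$ partition $X_C^+$, and so do the images of the maps $\hat d$.
\item[(P2)] $\hat d_1\hat d_2(x)=\psi(d_1d_2)\,x$ whenever $d_1d_2\in E_D^2$ and
$s(x)=r(d_2)$.
\end{enumerate}

\begin{Prop}\label{p:12}
Strong shift equivalence implies compatible shift equivalence.
\end{Prop}

\begin{proof}
Take a chain $A=A_0,\dots,A_m=B$ as in Remark \ref{r:chain}, with disjoint index
sets. Apply the construction above to each step, with any path isomorphism of lag
$1$. Every edge $e$ of every $A_i$, $R_i$ and $S_i$ then acts as a partial map
$\hat e$ of $\bigsqcup_iX_{A_i}^+$. An edge of $A_i$ acts by prefixing, whichever
adjacent step is used.

Let $F_1,\dots,F_k$ be among these matrices. For
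$\mu=e_1\cdots e_k\in E_{F_1}\times\dots\times E_{F_k}$, put
$\hat\mu=\hat e_1\cdots\hat e_k$. By (P1) and induction on $k$, this maps the
nonempty set of paths with source $r(\mu)$ into the paths with source $s(\mu)$, and
distinct $\mu$ give disjoint images. Therefore
\begin{equation}\label{e:det}
\hat\mu\text{ determines }s(\mu)\text{ and }r(\mu),\text{ and, given }
F_1,\dots,F_k,\text{ it determines }\mu .
\end{equation}

Write $\mathbf F=\{\hat e:e\in E_F\}$, and multiply sets of partial maps by forming
all nonempty composites. This product is associative, and
$\mathbf F_1\cdots\mathbf F_k$ is the set of the maps $\hat\mu$ above. By (P2),
$\mathbf R_i\mathbf S_i=\mathbf A_{i-1}$ and $\mathbf S_i\mathbf R_i=\mathbf A_i$.
Hence $\mathbf A_{i-1}\mathbf R_i=\mathbf R_i\mathbf A_i$ and
$\mathbf A_i\mathbf S_i=\mathbf S_i\mathbf A_{i-1}$. Just as for matrices, it
follows that $\mathbf R=\mathbf R_1\cdots\mathbf R_m$ and
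$\mathbf S=\mathbf S_m\cdots\mathbf S_1$ satisfy
\[
\mathbf R\mathbf S=\mathbf A^m,\qquad \mathbf S\mathbf R=\mathbf B^m,\qquad
\mathbf A\mathbf R=\mathbf R\mathbf B,\qquad \mathbf B\mathbf S=\mathbf S\mathbf A .
\]
Put $R=R_1\cdots R_m$ and $S=S_m\cdots S_1$, with edge sets
$E_{R_1}\times\dots\times E_{R_m}$ and $E_{S_m}\times\dots\times E_{S_1}$. By
\eqref{e:det}, matching paths that act by the same map turns the four equalities
into path isomorphisms $\psi$ and $\phi$. Both sides of \eqref{e:compat} then act
as $\hat d_1\hat d_2\hat d_3$. They lie both in $E_R\times E_B^m$ or both in
$E_S\times E_A^m$, so they are equal by \eqref{e:det}.
\end{proof}

\section{Representable shift equivalence}\label{s:rse}

Next we turn the action on paths into operators, which gives $(2)\Rightarrow(3)$.

\begin{Def}[{\cite[Definition 5.1]{CDE24}}]
$A$ and $B$ are \emph{representable shift equivalent} if, for some $m\geq1$, $R$,
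$S$, $\phi$ and $\psi$, one Hilbert space carries Cuntz--Krieger families
$(P_v,S_c)$ for $C$ and $(P_v,T_d)$ for $D$, with all $P_v\neq0$, such that
\begin{align}
T_{d_1}T_{d_2}&=S_{\psi(d_1d_2)}&&\text{for }d_1d_2\in E_D^2,\label{e:psi}\\
S_cT_d&=T_{d'}S_{c'}&&\text{whenever }\phi(cd)=d'c'.\label{e:phi}
\end{align}
\end{Def}

Every $\psi$ has a \emph{path representation} on $\ell^2(X_C^+)$. In it, $P_v$
projects onto the span of the basis vectors $\delta_x$ with $s(x)=v$, and
\[
S_c\delta_x=\delta_{\hat c(x)},\qquad T_d\delta_x=\delta_{\hat d(x)},
\]
with the value $0$ when the subscript is undefined. By (P1) these are
Cuntz--Krieger families with all $P_v\neq0$, and by (P2) they satisfy
\eqref{e:psi}.

\begin{Prop}\label{p:23}
Compatible shift equivalence implies representable shift equivalence.
\end{Prop}

\begin{proof}
We check \eqref{e:phi} in the path representation. For $d\in E_D$ and $x\in X_C^+$
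with $s(x)=r(d)$, let $d*x\in X_C^+$ be the path left behind when $d$ is moved to
the right through $x$ by $\phi^{-1}$. In other words, $*$ is defined, one edge at a
time, by the recursion
\begin{equation}\label{e:rec}
d'*(c'x)=c\,(d*x)\qquad\text{whenever }\phi(cd)=d'c' .
\end{equation}
By \eqref{e:compat}, moving $d$ through a block $\psi(d_1d_2)$ leaves the block
$\psi(dd_1)$ behind and turns $d$ into $d_2$. Hence
\[
d*\bigl(\psi(d_1d_2)\psi(d_3d_4)\cdots\bigr)=\psi(dd_1)\psi(d_2d_3)\cdots ,
\]
that is, $d*x=\hat d(x)$. Now \eqref{e:rec} reads $\hat d'\hat c'=\hat c\,\hat d$,
which is \eqref{e:phi}.
\end{proof}

\section{Strong Morita shift equivalence}\label{s:smse}

The aim of this section is to prove $(3)\Rightarrow(4)\Rightarrow(1)$. We first
recall the bimodules of \cite[Section 6]{CDE24}. Put $\cA=\cO_A^{(0)}$ and
$\cB=\cO_B^{(0)}$. The Pimsner dilations are
\[
X(A)_\infty=\cO_A^{(1)},\qquad X(B)_\infty=\cO_B^{(1)},
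\]
viewed as C*-correspondences over $\cA$ and $\cB$ with inner product $\xi^*\eta$.
Given $m$, $R$, $S$ and $\psi$, write $T_d$ for the generators of $\cO_D$ and set
\[
X(R)_\infty=\cspan\{T_\mu T_\nu^*:|\mu|=|\nu|+1,\ s(\mu)\in V\}\subseteq\cO_D .
\]
Matching matrix units gives an isomorphism
\[
\Psi\colon\cO_D^{(0)}\to\cO_C^{(0)}=\cA\oplus\cB,\qquad
T_\mu T_\nu^*\mapsto S_{\psi(\mu)}S_{\psi(\nu)}^*\quad(|\mu|=|\nu|\text{ even}).
\]
Through $\Psi$, the space $X(R)_\infty$ is a left $\cA$-module and a right
$\cB$-module, with inner products $\Psi(\xi\eta^*)\in\cA$ and
$\Psi(\xi^*\eta)\in\cB$. It is always an imprimitivity bimodule, since
$\sum_{e\in E_R}T_eT_e^*=\sum_{v\in V}P_v$ and each $P_w$ with $w\in W$ equals some
$T_e^*T_e$ with $e\in E_R$.

\begin{Def}[{\cite[Definition 6.1]{CDE24}}]
$X(A)_\infty$ and $X(B)_\infty$ are \emph{strong Morita shift equivalent} if, for
some $m\geq1$, $R$, $S$ and $\psi$, there is a unitary isomorphism of
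$\cA$--$\cB$ bimodules
\[
U\colon X(A)_\infty\otimes_{\cA}X(R)_\infty\to X(R)_\infty\otimes_{\cB}X(B)_\infty .
\]
\end{Def}

In the rest of this section, $a$, $b$ and $e,e'$ denote edges of $A$, $B$ and $R$
respectively.

\begin{Lemma}\label{l:concrete}
Let $(P_v,S_c)$ and $(P_v,T_d)$ be Cuntz--Krieger families on one Hilbert space,
with all $P_v\neq0$, which satisfy \eqref{e:psi}. They represent $\cA$, $\cB$ and
the three bimodules isometrically, with module actions and inner products given by
operator products. Multiplication of operators identifies the domain and the
codomain of $U$ with
\[
\cM=\cspan\{S_aT_e\cB\}\qquad\text{and}\qquad\cN=\cspan\{T_eS_b\cB\}.
\]
\end{Lemma}

\begin{proof}
The induced representations $\pi_C$ and $\pi_D$ are isometric in degrees $0$ and
$1$ by (c), and \eqref{e:psi} gives $\pi_C\Psi=\pi_D$ on $\cO_D^{(0)}$. This proves
the first claim. The map $\xi\otimes\eta\mapsto\xi\eta$ is a bimodule map, and it
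preserves inner products since $(\xi\eta)^*(\xi'\eta')=\eta^*(\xi^*\xi')\eta'$. So
it identifies each tensor product with the closed span of the operator products.
Finally, $\xi=\sum_aS_a(S_a^*\xi)$ for $\xi\in X(A)_\infty$, so
$X(A)_\infty=\sum_aS_a\cA$. Likewise $X(R)_\infty=\sum_eT_e\cB$ and
$X(B)_\infty=\sum_bS_b\cB$. As $\cA X(R)_\infty=X(R)_\infty$ and
$\cB X(B)_\infty=X(B)_\infty$, the two closed spans are $\cM$ and $\cN$.
\end{proof}

\begin{Prop}\label{p:34}
If $A$ and $B$ are representable shift equivalent, then $X(A)_\infty$ and
$X(B)_\infty$ are strong Morita shift equivalent.
\end{Prop}

\begin{proof}
Apply Lemma \ref{l:concrete} to the given families. By \eqref{e:phi}, the nonzero
products $S_aT_e$ are exactly the nonzero products $T_eS_b$. So $\cM=\cN$, and we
take $U$ to be the identity.
\end{proof}

\begin{Prop}\label{p:41}
If $X(A)_\infty$ and $X(B)_\infty$ are strong Morita shift equivalent, then $A$ and
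$B$ are strong shift equivalent.
\end{Prop}

\begin{proof}
Work in the path representation of $\psi$. By Lemma \ref{l:concrete}, $U$ is an
isometric bimodule map $\cM\to\cN$. The rule $\psi(dz)\mapsto\psi(z)$ defines
continuous maps $f_0\colon X_A^+\to X_B^+$ and $g\colon X_B^+\to X_A^+$ with
$gf_0=\sigma^m$ and $f_0g=\sigma^m$.

Fix $x\in X_A^+$, and put $y=f_0(\sigma x)$ and $y'=f_0(x)$. Then
$x=\hat a\hat e(y)=\hat e'(y')$ for suitable edges $a,e,e'$. Consider
\[
t=T_{e'}^*\,U(S_aT_e)\in T_{e'}^*\cN\subseteq X(B)_\infty=\cO_B^{(1)} .
\]
We claim that $t$ links $y$ to $y'$. Let $p,q\in\cD_B$ be projections with
$p(y')=q(y)=1$. They act on $\ell^2(X_B^+)$ by multiplication, so the element
$p'=T_{e'}pT_{e'}^*$ of $\cA$ fixes $\delta_x$, and $p'S_aT_eq\,\delta_y=\delta_x$.
Therefore
\[
\|ptq\|\geq\|T_{e'}ptq\|=\|p'U(S_aT_e)q\|=\|U(p'S_aT_eq)\|=\|p'S_aT_eq\|\geq1 .
\]
This proves the claim, since $ptq$ has the same norm in $\cO_B$.

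As $x$ varies, only finitely many elements $t$ occur. Lemma \ref{l:link}, applied
to each $t\otimes\theta_{00}$, gives a multiple $l$ of $m$ with
$\sigma^{l+1}f_0=\sigma^lf_0\sigma$. Thus $f=\sigma^lf_0$ commutes with $\sigma$.
Since $g\sigma^m=gf_0g=\sigma^mg$, we have $gf=\sigma^{l+m}$ and
$fg=\sigma^{l+m}$. Now apply Lemma \ref{l:conj}.
\end{proof}

\section{Stable isomorphisms and the main theorem}\label{s:final}

It remains to compare (1) with (5). Explicitly, (5) asks for a $*$-isomorphism
$\Phi\colon\cO_A\otimes\bK\to\cO_B\otimes\bK$ which intertwines the actions
$\gamma\otimes\id$ and maps $\cD_A\otimes c_0$ onto $\cD_B\otimes c_0$.

\begin{Prop}\label{p:15}
If $A$ and $B$ are strong shift equivalent, then such a $\Phi$ exists.
\end{Prop}

\begin{proof}
By Remark \ref{r:chain} we may assume that $A=RS$ and $B=SR$. Choose $\psi$ with
lag $1$. In $\cO_D$, put $P=\sum_{v\in V}P_v$ and $Q=1-P$. Let $\beta$ be the circle
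action on $\cO_D$ with $\beta_z(T_d)=T_d$ for $d\in E_R$ and $\beta_z(T_d)=zT_d$
for $d\in E_S$. Formula \eqref{e:psi} defines a Cuntz--Krieger family for $C$
inside $\cO_D$, on which $\beta$ is the gauge action. By (c) it gives an
equivariant embedding of $\cO_A\oplus\cO_B$. By (a), the corners $P\cO_DP$ and
$Q\cO_DQ$ and the diagonal $\cD_D$ are densely spanned by their monomials
$T_\mu T_\nu^*$ with $|\mu|$ and $|\nu|$ even. So the embedding identifies
$\cO_A,\cO_B,\cD_A,\cD_B$ with $P\cO_DP$, $Q\cO_DQ$, $P\cD_D$, $Q\cD_D$.

For each $w\in W$, partition $\bN$ into infinite sets $N_e$, indexed by the edges
$e\in E_R$ with $r(e)=w$. Let $J_e$ be an isometry of $\ell^2(\bN)$ which maps the
standard basis onto $\{\delta_j:j\in N_e\}$. The multiplier
\[
u=\sum_{e\in E_R}T_e\otimes J_e^*
\]
of $\cO_D\otimes\bK$ is fixed by $\beta\otimes\id$. Since $T_eT_{e'}^*=0$ unless
$r(e)=r(e')$,
\[
uu^*=\sum_eT_eT_e^*\otimes1=P\otimes1,\qquad
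u^*u=\sum_eP_{r(e)}\otimes J_eJ_e^*=Q\otimes1 .
\]
Hence $\Phi(t)=u^*tu$ is an equivariant isomorphism of $\cO_A\otimes\bK$ onto
$\cO_B\otimes\bK$. If $e\nu$ is a path with $e\in E_R$, and
$J_e\delta_i=\delta_j$, then
\[
\Phi(T_{e\nu}T_{e\nu}^*\otimes\theta_{ii})=T_\nu T_\nu^*\otimes\theta_{jj}.
\]
Every pair $(\nu,j)$ with $s(\nu)\in W$ arises in this way, so $\Phi$ maps
$\cD_A\otimes c_0$ onto $\cD_B\otimes c_0$.
\end{proof}

\begin{Prop}\label{p:51}
If such a $\Phi$ exists, then $A$ and $B$ are strong shift equivalent.
\end{Prop}

\begin{proof}
By Gelfand duality there is a homeomorphism
$h\colon X_A^+\times\bN\to X_B^+\times\bN$ with $\Phi(p)=p\circ h^{-1}$ on the
diagonal. Since $\Phi$ is isometric, $t$ links $\omega$ to $\omega'$ if and only if
$\Phi(t)$ links $h(\omega)$ to $h(\omega')$. Write
\[
h(x,0)=(f_0(x),j(x)),\qquad h^{-1}(y,0)=(g_0(y),j'(y)).
\]
These four maps are continuous, so $j$ and $j'$ take finitely many values.

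If $a$ is the first edge of $x$, then $S_a\otimes\theta_{00}$ links $(\sigma x,0)$
to $(x,0)$. Hence $\Phi(S_a\otimes\theta_{00})$, which has degree $1$, links
$h(\sigma x,0)$ to $h(x,0)$. Next, $1\otimes\theta_{0,j(x)}$ links $h(x,0)$ to
$(f_0(x),0)$. Hence $\Phi^{-1}(1\otimes\theta_{0,j(x)})$, which has degree $0$,
links $(x,0)$ to $h^{-1}(f_0(x),0)$. Only finitely many elements are involved, so
Lemma \ref{l:link} gives, for all large $l$,
\[
\sigma^{l+1}f_0=\sigma^lf_0\sigma,\qquad \sigma^lg_0f_0=\sigma^l .
\]
By symmetry, the same holds with $f_0$ and $g_0$ exchanged. So for large $l$ the
maps $f=\sigma^lf_0$ and $g=\sigma^lg_0$ commute with $\sigma$. It follows that
$gf=\sigma^lgf_0=\sigma^{2l}g_0f_0=\sigma^{2l}$, and likewise $fg=\sigma^{2l}$. Now
apply Lemma \ref{l:conj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Propositions \ref{p:12}, \ref{p:23}, \ref{p:34} and \ref{p:41} give the cycle
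$(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(1)$. Propositions
\ref{p:15} and \ref{p:51} give $(1)\Leftrightarrow(5)$.
\end{proof}

\end{document}
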